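\documentclass[12pt,reqno]{amsart}
\usepackage{latexsym,amsmath,amsfonts,amssymb}

\newcommand{\x}{\times}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[K-contact but not semi-regular Sasakian]{A short construction of a K-contact $5$-manifold with no semi-regular Sasakian structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu\~noz, Rojo and Tralle proved that there is a closed $5$-manifold with $H_1(M,\ZZ)=0$ which has a semi-regular K-contact structure and no semi-regular Sasakian structure. We give a short proof, with a simply connected example. The base of its Seifert bundle is obtained from the rational elliptic surface by a single fiber sum, and Sasakian structures are excluded by Clifford's theorem.
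\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

K-contact and Sasakian manifolds play in odd dimensions the roles of symplectic and K\"ahler manifolds. One of the problems raised in the book of Boyer and Galicki \cite{BG} is to tell the two classes apart, and dimension $5$ has proved to be the hardest case.

Let us recall the definitions. Let $\eta$ be a contact form on a closed manifold $M$, with Reeb field $\xi$. Let $\Phi$ be a complex structure on $\ker\eta$ compatible with $d\eta$, extended by $\Phi\xi=0$. These data determine a metric $g=d\eta(\Phi\,\cdot,\cdot)+\eta\otimes\eta$. The structure is \emph{K-contact} if $\xi$ is a Killing field of $g$. It is \emph{Sasakian} if, in addition, the induced almost complex structure on the cone $M\x\RR^{>0}$ is integrable. It is \emph{quasi-regular} if the Reeb flow is a circle action, and \emph{semi-regular} if moreover the orbit space is a topological manifold. A closed $5$-manifold is called a \emph{Smale-Barden manifold} if it is simply connected, and a \emph{homology Smale-Barden manifold} if $H_1(M,\ZZ)=0$.

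The following question is \cite[Open Problem 10.2.1]{BG}.

\smallskip
{\it Can a Smale-Barden manifold be K-contact without being Sasakian?}
\smallskip

Mu\~noz, Rojo and Tralle \cite{MRT} answered it for semi-regular structures on homology Smale-Barden manifolds. Their symplectic $4$-manifold has $36$ disjoint surfaces. It is built with three fiber sums, Lagrangian spheres and tori which are then made symplectic, resolutions of intersections, and blow-ups. Their obstruction rests on Noether's formula and Xiao's slope inequality. Ca\~nas, Mu\~noz, Rojo and Viruel \cite{CMRV} found a simply connected example, using symplectic plumbings to place $12$ disjoint surfaces in $\CP^2\#11\overline{\CP}{}^2$. Finally, Mu\~noz \cite{Mu} solved the problem with no semi-regularity hypothesis, by a much more involved argument with singular orbifolds (see also \cite{MR}).

The purpose of this paper is to give a short proof of the main theorem of \cite{MRT}. The proof also yields the simple connectivity achieved in \cite{CMRV}.

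\begin{theorem}\label{thm:main}
There is a closed $5$-manifold $M$ with $H_1(M,\ZZ)=0$ which has a semi-regular K-contact structure and has no semi-regular Sasakian structure. It can be taken simply connected, with
\begin{equation}\label{eqn:H2}
H_2(M,\ZZ)=\ZZ^9\oplus\bigoplus_{i=1}^{9}(\ZZ/2^i)^2\oplus(\ZZ/2^{10})^6 .
\end{equation}
\end{theorem}

We keep the strategy of \cite{MRT}, which is based on Koll\'ar's computation of the homology of Seifert bundles \cite{Kollar}. One looks for disjoint symplectic surfaces of positive genus which span the second homology of a $4$-manifold, and shows that complex curves cannot form the same pattern. The simplification comes from three points.

First, the rational elliptic surface $E(1)$ already contains ten disjoint curves spanning its homology, namely nine exceptional spheres and a line. It only remains to raise their genus without creating new homology. One Fintushel-Stern knot surgery \cite{FS} does this (Section \ref{sec:4}). The device of adding tori to these ten spheres by a fiber sum comes from \cite[Section 5]{MRT}. There the sum is taken with the $4$-torus, whose remaining homology has to be dealt with by the further constructions listed above. We use instead a torus bundle with the homology of $T^2\x S^2$.

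Second, these surfaces have simply connected complement, and the $5$-manifold is obtained by filling in a trivial circle bundle over it. The contact form is given by a formula, and no theory of symplectic orbifolds is needed (Section \ref{sec:3}).

Third, the obstruction is a count of the sections of one adjoint line bundle (Section \ref{sec:5}). The resulting inequality sharpens those of \cite{MRT} and \cite{CMRV}. The bound in \cite{CMRV} would also exclude our configuration and, as far as we know, the use of adjoint divisors in this problem goes back to that paper. No result of \cite{MRT}, \cite{CMRV} or \cite{Mu} is used in our proof.

\section{Seifert bundles}\label{sec:2}

We collect here the general facts that we need. Let $M$ be a closed oriented $5$-manifold with an effective circle action without fixed points. The projection $\pi:M\to X=M/S^1$ is called a \emph{Seifert bundle}, and it is \emph{semi-regular} if $X$ is a topological manifold. By \cite[Proposition 15]{Kollar}, this happens exactly when every slice representation is a product of the rotation actions of $\ZZ/m'$ and $\ZZ/m''$ on the two factors of $\CC^2$, with $\gcd(m',m'')=1$. The orbits with non-trivial stabilizer then form a union of closed connected embedded surfaces $D_i\subset X$, the \emph{isotropy surfaces}. The \emph{multiplicity} $m_i>1$ is the order of the generic stabilizer over $D_i$, and
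\begin{equation}\label{eqn:coprime}
D_i\cap D_j\neq\emptyset,\ i\neq j\quad\Longrightarrow\quad\gcd(m_i,m_j)=1 .
\end{equation}

\begin{theorem}[{\cite[Corollary 22, Propositions 26 and 28, and \S25]{Kollar}}]\label{thm:Kollar}
Let $M\to X$ be a semi-regular Seifert bundle with oriented isotropy surfaces $D_i$ of multiplicities $m_i$. If $H_1(M,\ZZ)=0$, then:
\begin{enumerate}
\item $b_1(X)=0$;
\item $H_2(M,\ZZ)\cong\ZZ^{b_2(X)-1}\oplus\bigoplus_i(\ZZ/m_i)^{2g(D_i)}$;
\item the restriction map $H^2(X,\ZZ)\to\bigoplus_iH^2(D_i,\ZZ/m_i)$ is onto.
\end{enumerate}
\end{theorem}

The orbit space of a closed quasi-regular Sasakian manifold is a K\"ahler orbifold whose underlying complex space is a projective variety \cite[Theorems 7.1.3 and 7.5.1]{BG}. In the semi-regular $5$-dimensional case, take holomorphic orbifold coordinates $(z_1,z_2)$ in which the stabilizer acts diagonally. Then $(z_1^{m'},z_2^{m''})$ are holomorphic coordinates on the quotient. Hence the orbit space is a smooth projective surface, and the isotropy surfaces are smooth complex curves.

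\section{K-contact $5$-manifolds}\label{sec:3}

The following observation will be used twice.

\begin{lemma}\label{lem:eps}
Let $A_0,A_1,A_2$ be continuous functions on a compact space, with $A_0\geq0$, and $A_1>0$ on the zero set of $A_0$. Then $A_0+\epsilon A_1+\epsilon^2A_2>0$ for all small $\epsilon>0$.
\end{lemma}

\begin{proof}
The function $A_1$ has a positive lower bound on a neighbourhood of $\{A_0=0\}$, and $A_0$ has one outside that neighbourhood.
\end{proof}

\begin{theorem}\label{thm:k-contact}
Let $(X,\omega)$ be a closed symplectic $4$-manifold, and let $D_1,\ldots,D_b$ be disjoint closed connected symplectic surfaces whose classes form a basis of $H_2(X,\RR)$. Suppose that $X^o=X-\bigcup D_i$ is simply connected. Then there is a closed simply connected $5$-manifold $M$ with a semi-regular K-contact structure, whose orbit space is $X$ and whose isotropy surfaces are the $D_i$, with multiplicities $m_i=2^i$.
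\end{theorem}

\begin{proof}
The classes of the symplectic forms which are positive on all $D_i$ form a non-empty open cone in $H^2(X,\RR)$. Such a cone contains arbitrarily large balls. So, after changing $\omega$, we may assume that
\begin{equation}\label{eqn:class}
[\omega]=\sum_i\frac{a_i}{m_i}[D_i],\qquad a_i\text{ odd integers},
\end{equation}
where we identify homology and cohomology by Poincar\'e duality. Rescaling $\omega$, we may also assume that $\gcd(a_1,\ldots,a_b)=1$.

\smallskip\noindent\emph{The manifold.}
Let $\DD\subset\CC$ be the open unit disc. Take disjoint tubular neighbourhoods $N_i=(P_i\x\DD)/S^1$ of the $D_i$. Here $P_i\to D_i$ is the oriented normal circle bundle, and $[pt,w]=[p,tw]$ for $t\in S^1$. Thus $N_i-D_i=P_i\x(0,1)$, with radial coordinate $r$. Put
$$
M_i=(P_i\x S^1\x\DD)/S^1,\qquad t\cdot(p,u,z)=(p\,t^{-m_i},\,u\,t^{-a_i},\,tz).
$$
This action is free because $\gcd(a_i,m_i)=1$. Each of its orbits with $z\neq0$ has exactly one point with $z$ real and positive. Therefore
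\begin{equation}\label{eqn:glue}
([p,r],u)\mapsto[p,u,r^{1/m_i}]
\end{equation}
identifies $(N_i-D_i)\x S^1$ with $M_i-\{z=0\}$. Let $M$ be the closed oriented manifold obtained by gluing all the $M_i$ to $X^o\x S^1$ in this way.

Rotation of $u$ is a circle action on $M$. Its orbit map $\pi:M\to X$ is smooth, being given on $M_i$ by $[p,u,z]\mapsto[p,z^{m_i}]$. The action is free over $X^o$ and has stabilizer $\ZZ/m_i$ over $D_i$. So $\pi$ is a semi-regular Seifert bundle with the required isotropy.

The map $\ZZ=\pi_1(X^o\x S^1)\to\pi_1(M)$ is onto, as we have only added submanifolds of codimension $2$. For $0<c<1$, the loop $t\mapsto[p,1,ct]=[p\,t^{m_i},t^{a_i},c]$ bounds a disc in $M_i$ and represents $a_i\in\ZZ$. Since $\gcd(a_1,\ldots,a_b)=1$, we get $\pi_1(M)=1$.

\smallskip\noindent\emph{The contact form.}
Write $u=e^{2\pi\sqrt{-1}\,\vartheta}$ and $z=|z|e^{2\pi\sqrt{-1}\,\psi}$, and let $\xi=\partial/\partial\vartheta$ be the generator of the action on $M$. Let $\alpha_i$ be a connection form on $P_i$ with integral $1$ on the fibers. Let $\rho(r)$ be a function equal to $1$ near $r=0$ and to $0$ near $r=1$. The form $-d(\rho\alpha_i)$ extends smoothly over $D_i$, has compact support in $N_i$, and has integral $1$ on the normal discs. Hence it is Poincar\'e dual to $D_i$. By (\ref{eqn:class}), there is $\gamma\in\Omega^1(X)$ such that $\omega=d\gamma-\sum\frac{a_i}{m_i}d(\rho\alpha_i)$. On $X^o\x S^1$ define
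$$
\eta_0=d\vartheta+\gamma-\sum_i\frac{a_i}{m_i}\,\rho\,\alpha_i,\qquad
\beta=\sum_i\frac{1}{m_i}\,\rho\,r^{2/m_i}\alpha_i .
$$

Both forms extend smoothly to $M$. Indeed, the forms
$$
d\vartheta-\frac{a_i}{m_i}\alpha_i\qquad\text{and}\qquad|z|^2\Big(d\psi+\frac1{m_i}\alpha_i\Big)
$$
on $P_i\x S^1\x\DD$ are smooth, invariant, and vanish on the orbits of the action defining $M_i$. So they descend to $M_i$, and under (\ref{eqn:glue}) they agree near $z=0$ with $\eta_0-\pi^*\gamma$ and $\beta$, respectively. The extended forms are invariant under the flow of $\xi$, and satisfy
$$
\eta_0(\xi)=1,\qquad\beta(\xi)=0,\qquad d\eta_0=\pi^*\omega .
$$

Let $\eta=\eta_0+\epsilon\beta$. Then $\eta(\xi)=1$ and $i_\xi d\eta=0$. The $5$-form $\beta\wedge(d\eta)^2$ is annihilated by $i_\xi$, so it vanishes. Therefore
$$
\eta\wedge(d\eta)^2=\eta_0\wedge\pi^*\omega^2+2\epsilon\,\eta_0\wedge\pi^*\omega\wedge d\beta+\epsilon^2\eta_0\wedge(d\beta)^2 .
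$$
The first term is positive over $X^o$ and zero over the $D_i$. At a point over $D_i$, the form $\pi^*\omega$ is the pull-back of the area form $\omega|_{D_i}$, and $d\beta=d(|z|^2d\psi)$ is a positive area form in the $z$-direction. So the second term is positive there. By Lemma \ref{lem:eps}, $\eta$ is a contact form for small $\epsilon>0$, and its Reeb field is $\xi$.

Finally, choose an $S^1$-invariant metric on $\ker\eta$. The polar decomposition of $d\eta$ with respect to it gives an invariant compatible complex structure $\Phi$. The metric associated to $(\eta,\Phi)$ is then invariant, so $\xi$ is Killing.
\end{proof}

\section{A symplectic $4$-manifold with ten disjoint symplectic surfaces}\label{sec:4}

\begin{theorem}\label{thm:generators}
There is a closed symplectic $4$-manifold $X$ with $b_2(X)=10$, containing disjoint connected symplectic surfaces $D_1,\ldots,D_{10}$ such that:
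\begin{enumerate}
\item $g(D_i)=1$ and $D_i^2=-1$, for $i=1,\ldots,9$;
\item $g(D_{10})=3$ and $D_{10}^2=1$;
\item $X^o=X-\bigcup D_i$ is simply connected.
\end{enumerate}
In particular, the classes $[D_i]$ form a basis of $H_2(X,\RR)$.
\end{theorem}

The manifold $X$ is the knot surgery \cite{FS} of $E(1)$ along the figure-eight knot, which is a particular Gompf sum \cite{Gompf}. We do the gluing by hand, in order to keep track of the surfaces.

\subsection{First step: the rational elliptic surface}
Take a smooth cubic $F\subset\CP^2$, a second cubic meeting it transversely in nine points, and a line $L$ which is transverse to $F$ and avoids these points. Blowing up the nine points gives the surface $E=E(1)$, with $\chi(E)=12$. The pencil of cubics defines a holomorphic map $f:E\to\CP^1$, and we identify $F$ with the regular fiber $f^{-1}(0)$.

Let $C_1,\ldots,C_9$ be the exceptional curves, and let $C_{10}$ be the preimage of $L$. These are disjoint spheres, transverse to $F$. For $i\leq9$ we have $C_i^2=-1$ and $C_i\cdot F=1$, whereas $C_{10}^2=1$ and $C_{10}\cdot F=3$. Put $Q_i=C_i\cap F$ and $Q=\bigcup Q_i$. By transversality, over a small disc $\Delta$ around $0$ there is a smooth trivialization $f^{-1}(\Delta)=F\x\Delta$ in which $C_i$ is $Q_i\x\Delta$.

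We make the symplectic form a product near $F$, using Thurston's argument \cite{Thurston}. Let $J$ be the complex structure of $E$, let $\kappa$ be a K\"ahler form, and let $\kappa_F$ be the pull-back of $\kappa|_F$ to $F\x\Delta$. As $F\x\Delta$ retracts onto $F$, we can write $\kappa_F-\kappa=d\lambda$. Take a compactly supported function $\rho:\Delta\to[0,1]$ equal to $1$ near $0$, and set $\sigma=\kappa+d(\rho\lambda)\in\Omega^2(E)$. This closed form equals $\kappa_F$ near $F$ and $\kappa$ outside $F\x\Delta$. On the fibers over $\Delta$ it restricts to the positive form $(1-\rho)\kappa+\rho\kappa_F$. Thus $\sigma(v,Jv)>0$ for all non-zero $v\in\ker df$.

Let $\omega_0$ be a positive area form on $\CP^1$. Then $f^*\omega_0(v,Jv)\geq0$, with equality only for $v\in\ker df$. By Lemma \ref{lem:eps}, applied on the unit tangent bundle, the form
$$
\omega_E=f^*\omega_0+\epsilon\sigma
$$
tames $J$ for small $\epsilon>0$. So $\omega_E$ is symplectic, and the $C_i$ are symplectic surfaces. After shrinking $\Delta$, we may suppose that $(\Delta,\omega_0)$ is the standard disc of some small radius $\delta$, and that $\omega_E=\omega_F+r\,dr\wedge d\theta$ on $F\x\Delta$, where $\omega_F=\epsilon\kappa|_F$.

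\subsection{Second step: the sum with a torus bundle}
Let $T=\RR^2/\ZZ^2$, with area form $dx\wedge dy$. Take a smooth map $h:\RR/\ZZ\to\RR/\ZZ$ of degree one which vanishes near $0$. Let $\phi:T\to T$ be the composition of the shears $(x,y)\mapsto(x,y+h(x))$ and $(x,y)\mapsto(x+h(y),y)$. It preserves the area form and, as $\delta$ is small, it is the identity on the disc $\Delta'\subset T$ of radius $\delta$ around $0$. On $H_1(T,\ZZ)=\ZZ^2$ we have
\begin{equation}\label{eqn:monodromy}
\phi_*=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad\det(\phi_*-\Id)=-1 .
\end{equation}

Let $q:Y\to F$ be the flat bundle with fiber $T$ whose monodromies along two generators of $\pi_1(F)=\ZZ^2$ are $\phi$ and the identity. The form $dx\wedge dy$ descends to $Y$, and $\omega_Y=q^*\omega_F+dx\wedge dy$ is a symplectic form for which the fibers are symplectic. Since $\phi$ is the identity on $\Delta'$, the manifold $Y$ contains $F\x\Delta'$, and there $\omega_Y=\omega_F+r\,dr\wedge d\theta$. We write $F'=F\x\{0\}\subset Y$.

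Define $X$ by gluing $E-F$ to $Y-F'$ along the symplectomorphism
$$
F\x(\Delta-\{0\})\to F\x(\Delta'-\{0\}),\qquad
(p,r,\theta)\mapsto\big(p,\sqrt{\delta^2-r^2},-\theta\big).
$$
Then $X$ is a closed symplectic manifold, and $\chi(X)=\chi(E)+\chi(Y)-2\chi(F)=12$.

The gluing matches the ends of $C_i-F$ with those of the punctured tori $q^{-1}(Q_i)-F'$. So we obtain disjoint closed symplectic surfaces
$$
D_i=(C_i-F)\cup(q^{-1}(Q_i)-F'),\qquad i=1,\ldots,10 .
$$
Each $D_i$ is the connected sum of the sphere $C_i$ with $C_i\cdot F$ tori. A push-off of $C_i$ which has the form $Q_i'\x\Delta$ over $\Delta$, with $Q_i'\cap Q_i=\emptyset$, extends by the fibers $q^{-1}(Q_i')$ to a push-off of $D_i$ with no new intersections. Hence $D_i^2=C_i^2$. This proves (1) and (2).

\subsection{Third step: the fundamental group}
We have $X^o=U\cup V$, where
$$
U=E-\Big(F\cup\bigcup C_i\Big)=\CP^2-(F\cup L),\qquad V=Y-\big(F'\cup q^{-1}(Q)\big).
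$$
The intersection $U\cap V=(F-Q)\x(\Delta-\{0\})$ is connected. Fix a base point $(p_0,w)$ in it, and let $\mu$ be the loop in $\{p_0\}\x(\Delta-\{0\})$ which goes once around $0$.

The complement of a nodal curve in $\CP^2$ has abelian fundamental group (Zariski's theorem, see \cite{Deligne}). Hence $\pi_1(U)=H_1(U,\ZZ)$, and this is the infinite cyclic group generated by the meridian $\mu$ of the cubic $F$.

The set $V$ is a bundle over $F-Q$ with fiber $T-\{0\}$, and it has the section $(F-Q)\x\{w\}\subset U\cap V$. So $\pi_1(V)$ is generated by $\pi_1(T-\{0\})$ and by the loops in this section. The latter act on $\pi_1(T-\{0\})$ by conjugation through the monodromy, and in $G=\pi_1(X^o)$ they are powers of $\mu$, because they lie in $U$. Also, $\mu$ is the loop around the puncture of $T-\{0\}$, so it is the commutator of two generators of $\pi_1(T-\{0\})$. By the Seifert-Van Kampen theorem, $\pi_1(T-\{0\})$ maps onto $G$.

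Let $\nu$ be a loop in the section which goes once around the point $Q_1$. Its monodromy is trivial, so $\nu$ is central in $G$. Seen in $\CP^2$, it bounds a small disc in another cubic of the pencil, and this disc crosses $F$ transversely at one of the nine points. So $\nu$ is a meridian of the cubic $F$, and $\nu=\mu^{\pm1}$ in $\pi_1(U)$. Hence $\mu$ is central in $G$.

In $G/\la\mu\ra$, both the loop around the puncture and the loops in the section are trivial. Therefore $G/\la\mu\ra$ is a quotient of $H_1(T,\ZZ)/(\phi_*-\Id)H_1(T,\ZZ)$, which is zero by (\ref{eqn:monodromy}). So $G=\la\mu\ra$ is abelian. As $\mu$ is a commutator, $G=1$. This proves (3).

It follows that $X$ is simply connected, and $b_2(X)=\chi(X)-2=10$. The classes $[D_i]$ are orthogonal and have non-zero squares, so they form a basis. The proof of Theorem \ref{thm:generators} is complete. \qed

\begin{corollary}\label{cor:M}
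There is a closed simply connected $5$-manifold with second homology (\ref{eqn:H2}) which has a semi-regular K-contact structure.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:k-contact} to the surfaces of Theorem \ref{thm:generators}. The homology is given by Theorem \ref{thm:Kollar}(2).
\end{proof}

\section{K\"ahler surfaces with disjoint complex curves}\label{sec:5}

Theorem \ref{thm:main} is a consequence of Corollary \ref{cor:M} and the next result.

\begin{proposition}\label{prop:no-Sasakian}
A closed $5$-manifold $M$ with $H_1(M,\ZZ)=0$ and second homology (\ref{eqn:H2}) has no semi-regular Sasakian structure.
\end{proposition}

\begin{proof}
Suppose that it has one. By Section \ref{sec:2}, the orbit space $S$ is a smooth projective surface, and the isotropy surfaces are smooth complex curves. Theorem \ref{thm:Kollar} gives $b_1(S)=0$ and $b_2(S)=10$. Comparing the torsion in Theorem \ref{thm:Kollar}(2) with that of (\ref{eqn:H2}), we find for each $i=1,\ldots,10$ an isotropy curve $B_i$ of multiplicity $2^i$ with $1\leq g(B_i)\leq3$. These curves are disjoint by (\ref{eqn:coprime}).

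By Theorem \ref{thm:Kollar}(3), there are classes $x_j\in H^2(S,\ZZ)$ with $\la x_j,[B_i]\ra\equiv\delta_{ij}\pmod 2$. So any integral relation among the $[B_i]$ in $H_2(S,\QQ)$ has all its coefficients even, and therefore there is no non-trivial relation. Thus the $[B_i]$ form an orthogonal basis of $H_2(S,\QQ)$.

An ample class has positive square, so one of the ten curves has positive self-intersection. Its genus $g$ is at most $3$, and the genera of the other nine add up to at least $9$. Theorem \ref{thm:bound} below gives $9\leq g(g-1)\leq6$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $S$ be a smooth projective surface with $b_1(S)=0$, and let $B,R_1,\ldots,R_n$ be disjoint smooth connected curves in $S$. If $B^2>0$ and $B$ has genus $g$, then
$$
\sum_{i=1}^n g(R_i)\leq g(g-1).
$$
\end{theorem}

\begin{proof}
Let $R=\sum R_i$ and $W=H^0(S,\cO(K_S+R))$. We estimate $\dim W$ from both sides. By Serre duality and Hodge theory, $h^1(K_S)=h^1(\cO_S)=0$. So the adjunction sequence
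$$
0\to\cO(K_S)\to\cO(K_S+R)\to\bigoplus_iK_{R_i}\to0
$$
shows that $\dim W\geq\sum g(R_i)$.

Let $W_k\subset W$ be the subspace of sections vanishing to order at least $k$ along $B$. Then $W_0=W$, and $W_k=0$ for large $k$. The quotient $W_k/W_{k+1}$ embeds in the space of sections of the line bundle $\cO(K_S+R-kB)|_B$. As $R\cdot B=0$, this bundle has degree
$$
d_k=2g-2-(k+1)B^2 .
$$
Since $B^2>0$, the $d_k$ are distinct integers, all at most $2g-3$. A line bundle of degree $d$ on $B$ has no non-zero sections if $d<0$. For $0\leq d\leq2g-2$ it has $h^0\leq\lfloor d/2\rfloor+1$, by Clifford's theorem and Riemann-Roch \cite[Chapter IV]{Hartshorne}. Therefore
$$
\dim W\leq\sum_{d=0}^{2g-3}\big(\lfloor d/2\rfloor+1\big)=g(g-1). \qedhere
$$
\end{proof}

\begin{remark}
Suppose that $b_1(S)=0$ and that $H_2(S,\QQ)$ is spanned by $b=b_2(S)$ disjoint smooth curves of positive genus at most $g$. Then Theorem \ref{thm:bound} gives $b\leq g^2-g+1$. This implies the bound $b\leq2g+3$, proved in \cite{MRT} for $g\leq3$. It also implies the bound $b\leq2g^2-4g+3$, proved in \cite{CMRV} when all the curves but one are elliptic.
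\end{remark}

The smoothness of $S$ is used in Theorem \ref{thm:bound}. As in \cite{MRT} and \cite{CMRV}, we make no claim about Sasakian structures on $M$ which are not semi-regular.

\begin{thebibliography}{99}

\bibitem{BG} C. Boyer and K. Galicki, \emph{Sasakian Geometry}, Oxford Univ. Press, 2008.

\bibitem{CMRV} A. Ca\~nas, V. Mu\~noz, J. Rojo and A. Viruel, \emph{A K-contact simply connected $5$-manifold with no semi-regular Sasakian structure}, Publ. Mat. 65 (2021), 615--651.

\bibitem{Deligne} P. Deligne, \emph{Le groupe fondamental du compl\'ement d'une courbe plane n'ayant que des points doubles ordinaires est ab\'elien (d'apr\`es W. Fulton)}, S\'eminaire Bourbaki 1979/80, Lecture Notes in Math. 842, Springer, 1981, 1--10.

\bibitem{FS} R. Fintushel and R. Stern, \emph{Knots, links, and $4$-manifolds}, Invent. Math. 134 (1998), 363--400.

\bibitem{Gompf} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.

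\bibitem{Hartshorne} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem{Kollar} J. Koll\'ar, \emph{Circle actions on simply connected $5$-manifolds}, Topology 45 (2006), 643--671; arXiv:math/0505343.

\bibitem{Mu} V. Mu\~noz, \emph{A Smale-Barden manifold admitting K-contact but not Sasakian structure}, J. Eur. Math. Soc. 28 (2026), 1353--1386.

\bibitem{MR} V. Mu\~noz and J. Rojo, \emph{On the construction of K-contact non-Sasakian Smale-Barden manifolds}, arXiv:2606.05824.

\bibitem{MRT} V. Mu\~noz, J. A. Rojo and A. Tralle, \emph{Homology Smale-Barden manifolds with K-contact but not Sasakian structures}, arXiv:1601.06136.

\bibitem{Thurston} W. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976), 467--468.

\end{thebibliography}

\end{document}
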